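\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal L}
\newcommand{\FIT}{\textsc{Fit}}
\newcommand{\SHORT}{\textsc{Short}}

\title{Computing Teichm\"uller Maps to High Precision in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among the vertex-preserving homeomorphisms between two $n$-gons, exactly one minimizes the largest angle distortion. This is the Teichm\"uller map. Goswami, Gu, Pingali and Telang gave a procedure that comes within $\epsilon$ of its dilatation after $O(1/\epsilon^4)$ iterations, and conjectured that a discretization of it runs in polynomial time.

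We show that the cost can be made polynomial in $\log(1/\epsilon)$. In the continuous setting, we prove that curve shortening in Teichm\"uller space converges geometrically, at a rate independent of $n$. In the discrete setting, we give a deterministic algorithm that computes $p$ bits of the extremal dilatation, of the Teichm\"uller differential, and of the value of the extremal map at any given point. The number of bit operations is polynomial in $p$ and in the length of the input. This holds for polygons given by their prevertices, and for punctured spheres with a piecewise linear starting map.
\end{abstract}

\section{Introduction}

Any two simple $n$-gons have conformally equivalent interiors, but in general a conformal map can match only three pairs of vertices. A homeomorphism $f$ that matches all of them has to distort angles. The distortion is measured by the Beltrami coefficient $\mu_f=f_{\bar z}/f_z$, and $f$ is a quasiconformal homeomorphism (q.c.h.) when $\|\mu_f\|_\infty<1$. Teichm\"uller proved that a unique vertex-preserving map $f_*$ minimizes $\|\mu_f\|_\infty$. Its coefficient has the form $k_*\bar\phi_*/|\phi_*|$, where $\phi_*$ is a holomorphic quadratic differential. For two rectangles $f_*$ is affine. For general polygons no formula for $k_*$ or $\phi_*$ is known.

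Conformal maps can be computed very accurately. Bishop \cite{Bishop} reaches error $\epsilon$ with $O(n\log\frac1\epsilon\log\log\frac1\epsilon)$ operations on real numbers. For Teichm\"uller maps, the first quantitative result is due to Goswami, Gu, Pingali and Telang \cite{GGPT}. They improve a starting map $h$ repeatedly, and reach $\|\mu_f\|_\infty<k_*+\epsilon$ after $O(\epsilon^{-4}(1-\|\mu_h\|_\infty)^{-2})$ iterations. Each iteration solves a convex program and differential equations. Their discretization assumes two subroutines, and its polynomial running time is left as a conjecture. Any bound that is a power of $1/\epsilon$ is still exponential in the number of correct digits.

This paper gives an unconditional algorithm whose running time is polynomial in the number of digits. It approximates the extremal map itself, together with $k_*$ and $\phi_*$. There are two steps, and both rest on one two-sided estimate for extremal length.

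First we reduce the problem to pairs of nearby surfaces. We join the two surfaces by a chain, and repeatedly move each member to the midpoint of its neighbors. The Teichm\"uller metric lacks the convexity that is usually used to analyze this process; even its balls need not be convex \cite{FBR}. Instead we follow one measured foliation at a time. The amount by which its extremal length fails to grow at full speed diffuses along the chain, and this forces geometric convergence.

Second, for nearby surfaces, we learn the linear functional $\phi\mapsto\re\int\mu_{f_*}\phi$, whose norm is $k_*$. One linear least-squares problem gives its value at $\phi$, with an error that is small compared with the suboptimality of $\phi$. It takes $O(n)$ such values to halve the uncertainty in $k_*$.

\paragraph{Related work.}
The closest work is \cite{GGPT}, and we know of no better published bound. Weber, Myles and Zorin \cite{WMZ} compute extremal maps heuristically with a least-squares Beltrami energy. Our least-squares problem is a weighted and regularized form of their energy. Lui, Gu and Yau \cite{LGY} prove convergence of an iteration based on harmonic maps. Martin and Yao \cite{MY} study the limit of minimizers of $L^p$ mean distortion, where the error in the value has order $1/p$.

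Curve shortening by midpoints goes back to Birkhoff \cite{Birkhoff}. Our estimate \eqref{eq:two} combines classical inequalities \cite{Gardiner,GM,Minsky}, and Lemma~\ref{lem:second} is a form of Gardiner's variational formula with a weighted remainder. Polynomials patched together on a Whitney decomposition, and continuation along a path of domains, are both used by Bishop \cite{Bishop}. Estimating a linear functional from a well-spread set of points is the idea behind barycentric spanners \cite{AK}.

\section{Problem statements and results}

\subsection{Problem statements}

We study the two problems posed in \cite{GGPT}. Fix $n\ge4$. A \emph{configuration} is a list $z=(z_1,\dots,z_n)$ of distinct points of $\hat{\mathbb C}$ ending with $0,1,\infty$. A map is \emph{normalized} if it fixes $0,1,\infty$. As in \cite{GGPT}, a polygon is represented by its prevertices on the boundary of the upper half-plane $\mathbb H$.

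\begin{problem}[Polygon mapping problem]\label{pr:poly}
Given configurations $z,w$ on $\partial\mathbb H$ in the same cyclic order, minimize $\|\mu_f\|_\infty$ over all q.c.h.\ $f:\overline{\mathbb H}\to\overline{\mathbb H}$ with $f(z_i)=w_i$.
\end{problem}

\begin{problem}[Punctured sphere problem]\label{pr:sphere}
Given configurations $z,w$ and a q.c.h.\ $h$ of $\hat{\mathbb C}$ with $h(z_i)=w_i$, minimize $\|\mu_f\|_\infty$ over all q.c.h.\ $f$ isotopic to $h$ relative to the $z_i$.
\end{problem}

Reflection in the real line reduces the first problem to the second, since the extremal map is unique and therefore symmetric \cite{GGPT}. Write $\mu_\phi=\bar\phi/|\phi|$ and $\|\phi\|=\int_{\mathbb C}|\phi|$. The solution $f_*$ has coefficient $\mu_*=k_*\mu_{\phi_*}$ with $\|\phi_*\|=1$. If $k_*=0$, we choose $\phi_*$ arbitrarily. Put $K(f)=(1+\|\mu_f\|_\infty)/(1-\|\mu_f\|_\infty)$ and $K_*=K(f_*)$.

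\paragraph{Representation.}
``Rational'' means lying in $\mathbb Q[i]$. A starting map is \emph{piecewise linear} if it is the identity outside a triangle and affine on each face of a triangulation of that triangle. The vertices, which include the finite punctures, and their images are rational and are listed in the input.

\paragraph{Goal.}
To \emph{solve an instance to $p$ bits} at a rational point $\zeta$ is to output rational approximations to
\[
k_*,\qquad k_*\phi_*,\qquad f_*(\zeta),
\]
with errors at most $2^{-p}$ in absolute value, in $\|\cdot\|$, and in the chordal metric, respectively. We write $L$ for the bit length of the instance and of $\zeta$.

\subsection{Our results}

\paragraph{Continuous construction.}
The first theorem has $\log(1/\epsilon)$ in place of $\epsilon^{-4}$. Its steps differ from those of \cite{GGPT}: they use Teichm\"uller maps between surfaces that are as close together as we wish.

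\begin{theorem}[Geometric convergence]\label{th:cont}
Let $h$ be a starting map, let $K_0=K(h)>1$, and let $N\ge2$. There are q.c.h.\ $f_0,f_1,\dots$ isotopic to $h$ with the following properties.
\begin{enumerate}
\item Each $f_j$ is a composition of $N$ Teichm\"uller maps. Passing from $f_j$ to $f_{j+1}$ requires $O(N^3\log(NK_0))$ Teichm\"uller maps, each with $K\le K_0^{2/N}$.
\item We have
\[
\log K(f_j)-\log K_*\le\Bigl(1-\frac1{2NK_0^2}\Bigr)^j\log K_0 .
\]
In particular $\|\mu_{f_j}\|_\infty-k_*<\epsilon$ once $j\ge 8N(1-\|\mu_h\|_\infty)^{-2}\log(\epsilon^{-1}\log K_0)$.
\item $f_j\to f_*$ uniformly in the chordal metric, at a geometric rate.
\end{enumerate}
\end{theorem}

\paragraph{Discrete algorithm.}
Our main theorem accounts for all costs, including the short Teichm\"uller maps.

\begin{theorem}[Polynomial time]\label{th:main}
A deterministic algorithm solves to $p$ bits, in $(L+p)^{O(1)}$ bit operations, every rational instance of Problem~\ref{pr:poly}, and every instance of Problem~\ref{pr:sphere} with a piecewise linear starting map.
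\end{theorem}

The exponent is absolute. Nothing is assumed about $n$, the spacing of the punctures, the size of $k_*$, or the zeros of $\phi_*$. We deduce the theorem from a version in which the isotopy class is described by a motion of the punctures.

\begin{theorem}[Classes given by paths]\label{th:path}
Suppose that the instance is a path of configurations from $z$ to $w$, given piecewise by rational functions of time with rational coefficients and breakpoints. Suppose that we are also given an integer $K_0$ such that $K_*\le K_0$ for every initial part of the path. Then the instance can be solved to $p$ bits in $(L+p+K_0)^{O(1)}$ bit operations.
\end{theorem}

\paragraph{Structure of the paper.}
Section~\ref{sec:pre} collects the tools. Section~\ref{sec:cont} proves Theorem~\ref{th:cont}, and Section~\ref{sec:disc} proves Theorems~\ref{th:path} and~\ref{th:main}. Section~\ref{sec:open} lists what remains open. The appendix proves three auxiliary lemmas.

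\section{Preliminaries}\label{sec:pre}

The letter $C$ and all implied constants are absolute. We write $\chi$ for the chordal metric of diameter $1$, and $\sigma$ for spherical area of total mass $1$.

\paragraph{Teichm\"uller space.}
The Teichm\"uller space $\mathcal T$ is the universal cover of the space of configurations. Two points $X,Y\in\mathcal T$ determine an isotopy class of normalized maps, obtained by dragging the punctures along a path from $X$ to $Y$. We write $f:X\to Y$ for its members, and $d(X,Y)=\frac12\log K_*=\artanh k_*$. Let $f^\mu$ be the normalized q.c.h.\ with coefficient $\mu$, and define $X^\mu$ by $f^\mu:X\to X^\mu$. The integrable holomorphic quadratic differentials on $X$ form the space
\[
A(X)=\{P/\Pi:\deg P\le n-4\},\qquad \Pi(\zeta)=\prod_{i<n}(\zeta-z_i).
\]
The unit speed geodesics through $X$ are the curves $t\mapsto X^{\tanh(t)\mu_\psi}$, $0\ne\psi\in A(X)$. See \cite{Ahlfors,Gardiner}.

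A normalized q.c.h.\ with $K(f)\le K$ satisfies
\begin{equation}\label{eq:holder}
\chi(f(a),f(a'))\le C\chi(a,a')^{1/(2K)},\qquad \sigma(f(E))\le C\sigma(E)^{1/(2K)} .
\end{equation}
Indeed, for $K=2$ both hold with exponent $1/2$ \cite{Ahlfors,Astala}, and in general $f$ is a composition of $\lceil\log_2K\rceil$ such maps.

\paragraph{Extremal length.}
Let $H_\phi$ be the horizontal measured foliation of $\phi$. Put $\Theta(a)=|1+a|^2/(1-|a|^2)$. We use three classical facts \cite{HM,Kerckhoff,Gardiner,GM,Minsky}.
\begin{enumerate}
\item Every measured foliation is $H_\phi$ for a unique $\phi\in A(X)$, and $\Ext_X(H_\phi)=i(H_\phi,H_{-\phi})=\|\phi\|$.
\item Minsky's inequality: $i(F,G)^2\le\Ext_X(F)\Ext_X(G)$.
\item The minimum norm principle: $\Ext_{X^\mu}(H_\phi)\le\int\Theta(a)|\phi|$, where $a=\mu\phi/|\phi|$.
\end{enumerate}
Apply the third fact to $\phi$ and to $-\phi$, and the second on $X^\mu$. For $\|\phi\|=1$ this gives
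\begin{equation}\label{eq:two}
\Bigl(\int\Theta(-a)|\phi|\Bigr)^{-1}\le\Ext_{X^\mu}(H_\phi)\le\int\Theta(a)|\phi| .
\end{equation}
Put $u_F=\frac12\log\Ext(F)$. Taking $\mu=\mu_*$ in \eqref{eq:two} gives $\Ext_Y(H_{\pm\phi_*})=K_*^{\pm1}$ and Kerckhoff's formula
\begin{equation}\label{eq:ker}
d(X,Y)=\max_{F\neq 0}\,\bigl(u_F(Y)-u_F(X)\bigr),\quad\text{attained at }F=H_{\phi_*}.
\end{equation}

\paragraph{Quantitative estimates.}
Call $X$ \emph{$b$-separated} if $b\ge n$ and its finite punctures satisfy $|z_i|\le2^b$ and $|z_i-z_j|\ge2^{-b}$ for $i\ne j$. By \eqref{eq:holder}, all points within distance $\frac12\log K$ of such an $X$ are $CKb$-separated. Let $U_X$ be the set of configurations $z'$ with
\[
\theta(z'):=\max_{i<j<n}\Bigl|\frac{z_i'-z_j'}{z_i-z_j}-1\Bigr|<1 .
\]
This set is convex, and we identify it with its lift to $\mathcal T$ through $X$. The next three lemmas are proved in the appendix.

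\begin{lemma}\label{lem:basic}
Let $X$ be $b$-separated.
\begin{enumerate}
\item[(a)] Let $\phi\in A(X)$ have norm $1$, and let $x$ be the distance from $\zeta$ to the finite punctures. Then $|\phi(\zeta)|\le\min(x^{-2},2^b/x)$. If $|\zeta|\ge2^{b+1}$, then $|\phi(\zeta)|\le2^{b+2}|\zeta|^{-3}$. The norm $\|P/\Pi\|$ and the Euclidean norm of the coefficients of $P$ agree up to a factor $2^{Cb^2}$.
\item[(b)] Let $g=\id+v$ be a normalized q.c.h.\ with $\|\mu_g\|_\infty\le\tau\le1/(C\beta)$, where $\beta\ge1$. Then
\[
|v(a)-v(a')|\le C\beta\tau\,(|a-a'|+2^{-\beta})\qquad(|a|,|a'|\le2^\beta).
\]
\item[(c)] $U_X$ contains the ball of radius $1/(Cb)$ about $X$. If $Z\in U_X$ and $\theta(Z)\le\frac12$, then $d(X,Z)\le2\theta(Z)$. A normalized map $\id+v$ with $\Lip v\le\frac12$ that takes the punctures of $X$ to those of $Z$ is a q.c.h.\ $X\to Z$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Stability]\label{lem:stab}
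Let $X$ be $b$-separated, and let $\phi,\psi\in A(X)$ have norm $1$.
\begin{enumerate}
\item[(a)] If $f,g$ are normalized and $K(f),K(g)\le K$, then
\[
\sup\chi(f,g)\le CK\Bigl(2^{Cb^2}\int|\mu_f-\mu_g|^2|\phi|\Bigr)^{1/(CnK)} .
\]
\item[(b)] $\|\phi-\psi\|\le2^{Cb^2}\bigl(1-\re\int\mu_\psi\phi\bigr)^{1/2}$.
\item[(c)] Every q.c.h.\ $f:X\to Y$ satisfies $\int|\mu_f-\mu_*|^2|\phi_*|\le3(K(f)-K_*)$.
\end{enumerate}
\end{lemma}

On a rational $X$, call $\phi=P/\Pi\ne0$ \emph{factored} if $P$ is given by a rational leading coefficient and rational zeros. Polynomial root finding \cite{Pan} approximates any rational $\phi$ by a factored one, to $q$ bits, in time polynomial in $q$ and the length of the data.

\begin{lemma}[Quadrature]\label{lem:quad}
Let $\phi$ be factored and let $\omega$ be a rational polynomial in $\zeta,\bar\zeta$. Then $\|\phi\|$, and the integrals of $\omega\phi$ and $\omega|\phi|$ over a dyadic square, can be computed to $q$ bits in time polynomial in $q$ and the length of the data.
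\end{lemma}

Finally, we use the ellipsoid method \cite[Sections 4.3, 4.4 and 4.6]{GLS}. Suppose that a convex body in $\mathbb R^m$ lies between two given concentric balls and has a polynomial time weak membership test. Then linear functions can be weakly optimized over it in polynomial time. In polynomial time one can also find a rational ellipsoid that contains the body, and that lies in the body after being shrunk about its center by the factor $(m+1)\sqrt m$.

\section{Proof of Theorem~\ref{th:cont}}\label{sec:cont}

By \eqref{eq:ker}, $u_F$ grows at most at unit speed along a geodesic. The construction rests on the fact that the two halves of a segment share the shortfall almost equally, however small that shortfall is.

\begin{lemma}\label{lem:share}
Let $Z_t=Z^{\tanh(t)\mu_\psi}$. Let $F=H_\phi$, where $\phi\in A(Z)$ has norm $1$, and put $c=\re\int\mu_\psi\phi$. For $t>0$, both
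\[
s_+=t-\bigl(u_F(Z_t)-u_F(Z)\bigr)\quad\text{and}\quad s_-=t-\bigl(u_F(Z)-u_F(Z_{-t})\bigr)
\]
lie between $\frac{1-c}4(1-e^{-4t})$ and $\frac{1-c}4(e^{4t}-1)$. In particular $s_+\le e^{4t}s_-$.
\end{lemma}

\begin{proof}
For $\mu=\tanh(t)\mu_\psi$ we have $\int\Theta(\pm a)|\phi|=\cosh2t\pm c\sinh2t$. Apply \eqref{eq:two} to $\mu$ and to $-\mu$ to obtain
\[
-\tfrac12\log(\cosh2t-c\sinh2t)\le t-s_\pm\le\tfrac12\log(\cosh2t+c\sinh2t).
\]
Equivalently,
\[
-\tfrac12\log\bigl(1-\tfrac{1-c}2(1-e^{-4t})\bigr)\le s_\pm\le\tfrac12\log\bigl(1+\tfrac{1-c}2(e^{4t}-1)\bigr).
\]
Now use $\log(1+x)\le x$.
\end{proof}

\subsection{Summary of the construction}

Fix $K>1$ and integers $N\ge2$ and $T\ge N^2\log(2NK)$. A \emph{round} transforms a broken geodesic from $X$ to $Y$ as follows.
\begin{enumerate}
\item Place nodes $X=X_0,X_1,\dots,X_N=Y$ on it, equally spaced in arclength.
\item Perform $T$ sweeps. A sweep replaces $X_i$ by the midpoint of $X_{i-1}$ and $X_{i+1}$, for $i=1,\dots,N-1$ in turn.
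\item Join consecutive nodes by geodesic segments.
\end{enumerate}
The round has \emph{accuracy $\delta$} if each new node is placed within distance $\delta$ of its prescribed position. The endpoints never move.

\subsection{How the construction implies Theorem~\ref{th:cont}}

\begin{lemma}[Decrease in one round]\label{lem:round}
Apply a round of accuracy $\delta\ge0$ to a broken geodesic of length $\ell$. Put $\lambda=\ell/N+(NT+2)\delta$, and assume that $N\lambda\le\frac12\log K$. Then consecutive nodes are always within distance $\lambda$. With $d=d(X,Y)$ and $\gamma=1/(2NK^2)$, the new length $\ell'$ satisfies
\[
\ell'-d\le(1-\gamma)(\ell-d)+3N^2T\delta .
\]
\end{lemma}

\begin{proof}
The links start with length at most $\ell/N+2\delta$. There are fewer than $NT$ replacements, and each increases the longest link by at most $\delta$. This proves the first claim.

Fix a foliation $F\neq 0$, and put
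\[
S_i=i\lambda-\bigl(u_F(X_i)-u_F(X)\bigr),\qquad q=e^{4\lambda}.
\]
Note that $q^N\le K^2$. By \eqref{eq:ker}, $0=S_0\le S_1\le\dots\le S_N$ at all times. The number $S=S_N$ does not change during the sweeps, and $S\ge N\lambda-d\ge0$.

Suppose that $X_i$ is replaced by the exact midpoint, and let $2t=d(X_{i-1},X_{i+1})\le2\lambda$. In the notation of Lemma~\ref{lem:share}, we then have $S_i-S_{i-1}=\lambda-t+s_-$ and $S_{i+1}-S_i=\lambda-t+s_+$. (If $t=0$, read $s_\pm=0$.) Hence $S_{i+1}-S_i\le q(S_i-S_{i-1})$. Since $u_F$ is $1$-Lipschitz, the actual replacement gives
\begin{equation}\label{eq:diff}
S_i^{\rm new}\ge\frac{qS_{i-1}+S_{i+1}}{1+q}-\delta .
\end{equation}

The average in \eqref{eq:diff} fixes the sequence
\[
\bar S_i=S\,\frac{1+q+\dots+q^{i-1}}{1+q+\dots+q^{N-1}},\qquad\bar S_0=0 .
\]
It multiplies the sequence $y_i=q^{i/2}\sin(\pi i/N)$ by $\frac{2\sqrt q}{1+q}\cos\frac\pi N\le\cos\frac\pi N$. The difference $\bar S_i-S_i$ vanishes for $i=0,N$. For other $i$ it is initially at most $S\le\frac N2Sy_i$. By induction on the replacements, after $j$ sweeps
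\[
\bar S_i-S_i\le\tfrac N2S\cos^j(\pi/N)\,y_i+jN\delta .
\]
Now $\frac N2y_1\le2\sqrt q$, $\bar S_1\ge S/(Nq^{N-1})$, and $\cos^T(\pi/N)\le e^{-4T/N^2}\le1/(4Nq^N)$. So at the end
\[
S_1\ge\frac S{2Nq^{N-1}}-NT\delta\ge\gamma(N\lambda-d)-NT\delta .
\]
This holds for every $F$. By \eqref{eq:ker}, the first link therefore has length at most $\lambda-\gamma(N\lambda-d)+NT\delta$. The others have length at most $\lambda$. Thus $\ell'-d\le(1-\gamma)(N\lambda-d)+NT\delta$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
Put $\ell_0=\frac12\log K_0$. Start with the nodes $X^{\nu_i}$, where $\nu_i=\tanh(i\ell_0/N)\mu_h/\|\mu_h\|_\infty$. By the composition formula for Beltrami coefficients, consecutive nodes are within distance $\ell_0/N$. Run rounds with $K=K_0$, $\delta=0$ and the least allowed $T$. Let $f_j$ be the composition of the Teichm\"uller maps along the chain after $j$ rounds. Then (1) is clear.

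Since $\frac12\log K(f_j)$ is at most the length of the chain, Lemma~\ref{lem:round} gives the inequality in (2). The iteration count follows because $\tanh$ is $1$-Lipschitz and $K_0\le2/(1-\|\mu_h\|_\infty)$. Part (3) follows from Lemma~\ref{lem:stab}(c) and (a).
\end{proof}

\section{Discretization of the procedure}\label{sec:disc}

We must compute short Teichm\"uller maps. The next lemma recovers $\re\int\mu_*\phi$, up to a quadratic error, from any map in the right class whose coefficient is nearly a multiple of $\mu_\phi$. That map does not have to be nearly extremal.

\begin{lemma}\label{lem:second}
Suppose that $X^\mu=X^{\mu'}$, that $\|\mu\|_\infty,\|\mu'\|_\infty\le\frac12$, and that $0\le\kappa\le\frac12$. For $0\ne\phi\in A(X)$,
\[
\Bigl|\re\int(\mu-\mu')\phi\Bigr|\le C\int\bigl(|\mu-\kappa\mu_\phi|^2+|\mu'-\kappa\mu_\phi|^2\bigr)|\phi| .
\]
\end{lemma}

\begin{proof}
We may take $\|\phi\|=1$. Write $\mu\phi/|\phi|=\kappa+x$, so that $|x|=|\mu-\kappa\mu_\phi|$. Taylor's formula on the disk of radius $\frac12$ gives
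\[
\Theta(\pm(\kappa+x))=\Theta(\kappa)^{\pm1}\Bigl(1\pm\frac{2\re x}{1-\kappa^2}+O(|x|^2)\Bigr).
\]
Insert this in both sides of \eqref{eq:two} and use $\log(1+y)\le y$. We get
\[
\Bigl|\log\Ext_{X^\mu}(H_\phi)-\log\Theta(\kappa)-\frac2{1-\kappa^2}\Bigl(\re\int\mu\phi-\kappa\Bigr)\Bigr|\le C\int|x|^2|\phi| .
\]
The same holds for $\mu'$, with the same extremal length. Subtract.
\end{proof}

\subsection{The subroutine \FIT}

\begin{lemma}[\FIT]\label{lem:fit}
There is an absolute integer $c_1$ with the following property. Let $X$ be rational and $b$-separated, with $b$ an integer. Suppose that we are given
\begin{itemize}
\item rationals $\tau,\kappa$ with $2^{-b}\le\tau\le b^{-c_1}$ and $0\le\kappa\le\tau$;
\item a factored $\phi\in A(X)$ with $\|\phi\|\le2^b$;
\item rational targets $w_i$ for a set $I$ of finite punctures that includes $0$ and $1$.
\end{itemize}
Assume that some normalized q.c.h.\ $g$, unknown to the algorithm, satisfies
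\[
g(z_i)=w_i\ \ (z_i\in I),\qquad\|\mu_g\|_\infty\le\tau,\qquad\int|\mu_g-\kappa\mu_\phi|^2|\phi|\le\tau .
\]
Then, in time polynomial in $b$ and the length of the data, we can compute a rational piecewise polynomial map $f=\id+v$, with $v$ compactly supported, such that
\[
f(z_i)=w_i\ \ (z_i\in I),\qquad\Lip v\le\tfrac14,\qquad\int|\mu_f-\kappa\mu_\phi|^2|\phi|\le b^{c_1}\tau .
\]
\end{lemma}

\begin{proof}
The exponents hidden in $b^{O(1)}$ below do not depend on $c_1$, which is chosen last.

\emph{The mesh.} Let $E$ consist of the finite punctures and the zeros of $\phi$. Put $\rho=2^{-10b}$ and $r(\zeta)=\max(\dist(\zeta,E),\rho)$. Choose $R=2^{10b}8^j$, $0\le j\le n$, so that $E$ misses the annulus $R/2\le|\zeta|\le2R$. Start with $[-R,R]^2$. Split a square $Q$, of center $a_Q$ and side $s_Q$, into four as long as $s_Q>r(a_Q)/(10^4n)$. Since $r$ is $1$-Lipschitz, the final squares satisfy
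\[
\frac{r(a_Q)}{2\cdot10^4n+1}\le s_Q\le\frac{r(a_Q)}{10^4n}.
\]
There are $O(b)$ sizes, and $O(n^3)$ squares of each size. If the concentric doubles $2Q$ and $2Q'$ meet, the sides differ by a factor of at most $2$. The disks $D_Q=D(a_Q,100s_Q)$ have bounded overlap.

Call $Q$ \emph{outer} if $2Q\not\subset[-R,R]^2$, \emph{singular} if $\dist(a_Q,E)<\rho$, and \emph{regular} otherwise. Outer squares have $s_Q\ge R/(Cn)$. The doubles of the outer and singular squares, and the exterior of $[-R,R]^2$, lie in
\[
\Omega=\{\dist(\zeta,E)\le2\rho\}\cup\{|\zeta|\ge R/2\}.
\]
Lemma~\ref{lem:basic}(a) gives $\int_\Omega|\phi|\le2^{-b}\le\tau$.

Let $\vartheta_Q$ be the product of two piecewise linear cutoffs that equals $1$ on $Q$ and $0$ off $2Q$. Order the squares and put $\omega_Q=\vartheta_Q\prod_{Q'<Q}(1-\vartheta_{Q'})$. This is a partition of unity on $[-R,R]^2$, with $|\nabla\omega_Q|\le C/s_Q$. Cut each square into $16$ equal \emph{tiles}. On a tile, only $O(1)$ of the $\omega_Q$ are nonzero, and they are polynomials of degree $O(1)$. For a polynomial $P(\zeta,\bar\zeta)$ of degree $O(b)$ on a tile $S$ of side $s$, Markov's inequality gives
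\begin{equation}\label{eq:markov}
\sup_S|P|+s\sup_S|\nabla P|\le b^{O(1)}\avg_S|P| ,
\end{equation}
where $\avg$ denotes the mean value.

\emph{The least-squares problem.} Let $V$ be the space of sums $\sum\omega_Qv_Q$, where $v_Q(\zeta,\bar\zeta)$ is a polynomial of degree at most $b$, and $v_Q=0$ for outer $Q$. Put $\cL=\bar\partial-\kappa\mu_\phi\partial$. Over all $v\in V$ with $v(z_i)=w_i-z_i$ on $I$, we minimize
\[
\mathcal E(v)=\int|\cL(\id+v)|^2|\phi|+\frac1\tau\sum_{\text{tiles }S}\avg_S|\nabla v|^2 .
\]
The constraints are rational and linear. The second term is a positive definite rational form on $V$ of polynomial size, so its least eigenvalue is at least $2^{-\mathrm{poly}}$. The first term is a convex quadratic function. Up to an irrelevant constant, its coefficients are computable by Lemma~\ref{lem:quad}, because
\[
|\cL f|^2|\phi|=(|f_{\bar z}|^2+\kappa^2|f_z|^2)|\phi|-2\kappa\re(\phi f_{\bar z}\overline{f_z}).
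\]
So linear algebra finds, in polynomial time, a feasible rational $v$ whose energy is within $\tau$ of the minimum.

We will show that there is a feasible $\hat v$ with $\mathcal E(\hat v)\le b^{O(1)}\tau$. This suffices. Indeed, the second term and \eqref{eq:markov} then give $\Lip v\le b^{O(1)}\tau\le\frac14$ for large $c_1$. Hence $|f_z|\ge\frac34$, and the first term gives the required bound on $\mu_f-\kappa\mu_\phi=\cL f/f_z$.

\emph{Local approximation of $g$.} Write $g=\id+v_g$. Lemma~\ref{lem:basic}(b), with a suitable $\beta=O(b)$, shows that
\begin{equation}\label{eq:osc}
|v_g(a)-v_g(a')|\le Cb\tau s_Q\quad(a,a'\in D_Q),\qquad |v_g(a)|\le Cb\tau R\quad(|a|\le2R).
\end{equation}
Let $Q$ be regular, with center $a$ and side $s$, and put $\delta_Q^2=\avg_{D_Q}|\mu_g-\kappa\mu_\phi|^2\le4\tau^2$. On $D_Q$ we have $|\phi'/\phi|\le2n/(0.99\,r(a))$, so $|\log(\phi/\phi(a))|\le0.03$. Define
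\[
W(\zeta)=\int_a^\zeta\sqrt{\phi/\phi(a)},\qquad g_0=W+\kappa\mu_\phi(a)\overline W .
\]
Then $\cL g_0=0$ and $\Lip(g_0-\id)\le\frac1{20}$ on $D_Q$. Thus $\tilde g=g\circ g_0^{-1}$ is defined on a neighborhood of the closed disk $\overline{D(0,90s)}$, and $|\bar\partial\tilde g|\circ g_0\le C|\cL g|$.

By \eqref{eq:osc}, $\int_{D_Q}|g_z|^2\le2\operatorname{area}g(D_Q)\le Cs^2$. Since $\cL g=(\mu_g-\kappa\mu_\phi)g_z$, Cauchy--Schwarz gives $\int_{D_Q}|\cL g|\le Cs^2\delta_Q$. The Cauchy--Pompeiu formula now provides a holomorphic function $H$ on $D(0,90s)$ with
\[
\avg_{D(0,90s)}|\tilde g-H|\le Cs\delta_Q .
\]
In particular $|H-g(a)|\le Cs$ on $D(0,45s)$.

Treat $\zeta$ and $\bar\zeta$ as independent variables. Then $H\circ g_0-g(a)$ extends holomorphically to the bidisk of radius $20s$ about $(a,\bar a)$, and is bounded there by $Cs$. Let $p_Q$ be the Taylor polynomial of $H\circ g_0$ of degree $b$. Since $\cL(H\circ g_0)=0$, Cauchy's estimates give
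\begin{equation}\label{eq:local}
\sup_{2Q}|\cL p_Q|\le C2^{-b},\qquad\avg_{2Q}|g-p_Q|\le Cs(\delta_Q+2^{-b}).
\end{equation}

\emph{Patching.} For regular $Q$, put $v_Q=p_Q-\id$. For outer $Q$, put $v_Q=0$. For singular $Q$, let $v_Q$ be the constant $v_g(z_i)$ if $2Q$ contains a puncture $z_i$, and the constant $v_g(a_Q)$ otherwise. A double that contains a puncture belongs to a singular square and contains no other puncture. So $\hat v=\sum\omega_Qv_Q$ is feasible.

In all three cases, \eqref{eq:osc} and \eqref{eq:local} give $\avg_{2Q}|v_g-v_Q|\le b^{O(1)}\tau s_Q$. On a tile with center $a$,
\[
\nabla\hat v=\sum\omega_Q\nabla v_Q+\sum(v_Q-v_g(a))\nabla\omega_Q .
\]
By \eqref{eq:osc} and \eqref{eq:markov}, $|\nabla\hat v|\le b^{O(1)}\tau$. Hence the second term of $\mathcal E(\hat v)$ is at most $b^{O(1)}\tau$, and so is the contribution of $\Omega$ to the first term.

On a tile $S\subset Q_0$ that is not contained in $\Omega$, only regular squares contribute, and
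\[
\cL(\id+\hat v)=\sum\omega_Q\cL p_Q+\sum(p_Q-p_{Q_0})\cL\omega_Q .
\]
By \eqref{eq:local} and \eqref{eq:markov}, this is bounded by $b^{O(1)}\sum_{2Q\supset S}(\delta_Q+2^{-b})$. For regular $Q$, $|\phi|$ is constant on $D_Q$ up to a factor of $2$, and these disks have bounded overlap. So the total contribution of these tiles is at most
\[
b^{O(1)}\Bigl(\int|\mu_g-\kappa\mu_\phi|^2|\phi|+4^{-b}\|\phi\|\Bigr)\le b^{O(1)}\tau .\qedhere
\]
\end{proof}

\subsection{The subroutine \SHORT}

\begin{lemma}[\SHORT]\label{lem:short}
There is an absolute integer $c_2$ with the following property. Let $X,Y$ be rational, let $X$ be $b$-separated with $b$ an integer, and suppose that $d(X,Y)\le b^{-c_2}$. In time polynomial in $b$ and the length of the data, we can
\begin{enumerate}
\item solve the instance $X\to Y$ to $b$ bits;
\item given a rational $t\in[0,1]$, find a rational configuration within distance $2^{-b}$ of the point a fraction $t$ of the way from $X$ to $Y$.
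\end{enumerate}
The outputs have length $b^{O(1)}$.
\end{lemma}

\begin{proof}
Put $B=C_0b^2$ and $\tau=B^{-c_1-3}$, where $C_0$ is a large absolute integer. Choose $c_2$ so that $k_*\le\tau/40$. By Lemma~\ref{lem:basic}(c), $Y\in U_X$, so the coordinates determine the isotopy class. We call \FIT\ with $B$ in place of $b$.

The real linear functional $\Lambda_*(\phi)=\re\int\mu_*\phi$ on $A(X)$ has norm $k_*$. For $\eta>0$ put
\[
\Delta_\eta(\phi)=(k_*+\eta)\|\phi\|-\Lambda_*(\phi)\ge\eta\|\phi\| .
\]
We maintain a rational linear functional $\Lambda$ such that
\begin{equation}\label{eq:inv}
|\Lambda(\phi)-\Lambda_*(\phi)|\le\tfrac14\Delta_\eta(\phi)\qquad\text{for all }\phi\in A(X).
\end{equation}
This holds at first with $\Lambda=0$ and $\eta=\tau/10\ge4k_*$. We halve $\eta$ until $2^{3-B}\le\eta<2^{4-B}$.

\emph{One halving step.} If $\|\phi\|=1$, then \eqref{eq:inv} gives $\Lambda(\phi)\le\frac34\Lambda_*(\phi)+\frac14(k_*+\eta)\le k_*+\eta/4$. It also gives $\Lambda(\phi_*)\ge k_*-\eta/4$. Using Lemma~\ref{lem:quad} and the ellipsoid method to approximate $\|\Lambda\|$, we find a rational $\kappa\ge0$ with $|\kappa-k_*|\le\eta/3$. Note that $\kappa\le\tau$.

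The computable convex function $(\kappa+\eta)\|\phi\|-\Lambda(\phi)$ differs from $\Delta_\eta$ by at most $\frac7{12}\Delta_\eta$. So the body $\mathcal K$ on which it is at most $1$ satisfies
\[
\{\|\phi\|\le1\}\subset\{\Delta_\eta\le\tfrac12\}\subset\mathcal K\subset\{\Delta_\eta\le3\}\subset\{\|\phi\|\le3/\eta\}.
\]
Round $\mathcal K$ by an ellipsoid, in real dimension $m=2n-6$. Take its center and the ends of $m$ conjugate semiaxes of the inner ellipsoid, shortened by a factor of at most $2$ to make them rational. This gives $\phi_0,\dots,\phi_m\in\mathcal K$ such that every point of $\mathcal K$ has the form $\sum x_j\phi_j$ with $\sum|x_j|\le Cm^2$.

For each $j$, choose a factored $\phi$ with $\|\phi-\phi_j\|\le1$. Then $\Delta_\eta(\phi)\le4$, $\|\phi\|\le2^B$, and $|\Lambda_*(\phi-\phi_j)|\le\tau$. The identity
\begin{equation}\label{eq:ident}
\int|\mu_*-k_*\mu_\phi|^2|\phi|=2k_*\bigl(k_*\|\phi\|-\Lambda_*(\phi)\bigr)
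\end{equation}
gives
\[
\int|\mu_*-\kappa\mu_\phi|^2|\phi|\le4k_*\bigl(k_*\|\phi\|-\Lambda_*(\phi)\bigr)+\eta^2\|\phi\|\le\frac\tau{10}\Delta_\eta(\phi)\le\tau .
\]
So \FIT\ applies, with all finite punctures in $I$ and with $g=f_*$. By Lemma~\ref{lem:basic}(c), its output is a q.c.h.\ $f:X\to Y$, and $\|\mu_f\|_\infty\le\frac13$. By Lemma~\ref{lem:second},
\[
\Bigl|\re\int\mu_f\phi-\Lambda_*(\phi)\Bigr|\le CB^{c_1}\tau=CB^{-3}.
\]
We compute the integral by Lemma~\ref{lem:quad}, after truncating the series $\mu_f=v_{\bar z}\sum_{l\ge0}(-v_z)^l$.

We now know each $\Lambda_*(\phi_j)$ to within $CB^{-3}$. Linear programming finds a functional $\Lambda'$ that matches these estimates to the same tolerance; the program is feasible because $\Lambda_*$ does so. On $\mathcal K$ we have $|\Lambda'-\Lambda_*|\le Cm^2B^{-3}\le\frac1{32}$, if $C_0$ is large. By homogeneity, $|\Lambda'-\Lambda_*|\le\frac1{16}\Delta_\eta$. Round the coefficients of $\Lambda'$ to $O(B)$ bits, changing it by at most $\eta/16$ in norm. The error is then at most $\frac18\Delta_\eta\le\frac14\Delta_{\eta/2}$. This is \eqref{eq:inv} for $\eta/2$.

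\emph{The output.} After at most $B$ steps we reach the final $\eta$. Compute $\kappa$ as above; it approximates $k_*$. Maximize $\Lambda$ approximately on the unit ball, to obtain a factored $\phi$ with $|\|\phi\|-1|\le\eta$ and $\Lambda(\phi)\ge(k_*-\eta)\|\phi\|$. By \eqref{eq:inv}, $\Delta_\eta(\phi)\le2\eta\|\phi\|+\frac14\Delta_\eta(\phi)$. Hence
\begin{equation}\label{eq:final}
k_*\|\phi\|-\Lambda_*(\phi)\le2\eta\|\phi\| .
\end{equation}
Lemma~\ref{lem:stab}(b) gives $\|\kappa\phi-k_*\phi_*\|\le2^{Cb^2}\sqrt\eta\le2^{-b-1}$.

The Teichm\"uller map to the point in (2) is $g_t=f^{k_t\mu_{\phi_*}}$, where $k_t=\tanh(t\artanh k_*)$. In particular $g_1=f_*$. From $\kappa$, compute a rational $\kappa'\in[0,\tau]$ with $|\kappa'-k_t|\le\eta$. By \eqref{eq:ident} and \eqref{eq:final}, $\int|\mu_{g_t}-\kappa'\mu_\phi|^2|\phi|\le C\eta$.

Call \FIT\ with $\kappa'$, with the differential $\phi/\eta$, and with $I=\{0,1\}$. Its hypothesis holds with $g=f^{\kappa'\mu_\phi}$. The output satisfies $\int|\mu_f-\kappa'\mu_\phi|^2|\phi|\le\eta$. By Lemma~\ref{lem:stab}(a),
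\[
\sup\chi(f,g_t)\le C(2^{Cb^2}\eta)^{1/(Cn)}\le2^{-C_1b},
\]
where $C_1$ is as large as we wish if $C_0$ is large. For $t=1$, evaluating $f$ at $\zeta$ completes (1). Evaluating $f$ at the punctures gives (2), by Lemma~\ref{lem:basic}(c). All outputs can be rounded to length $b^{O(1)}$.
\end{proof}

\subsection{The algorithm and the proof of Theorem~\ref{th:path}}

Lift the path to $\mathcal T$, from $X$ to $Y$. The point $X$ is $O(L)$-separated. With a large absolute integer $c_3$, put
\[
b=(L+p+K_0)^{c_3},\quad K=9K_0,\quad\alpha=\tfrac12b^{-c_2},\quad N=K/\alpha,\quad T=2N^3K,
\]
and put $\delta=2^{-b/2}$ and $\epsilon=2^{-b/4}$. Then $N$, $T$ and $1/\gamma=2NK^2$ are $b^{O(1)}$, with exponents independent of $c_3$. By \eqref{eq:holder}, every point within distance $\frac12\log K$ of $X$ is $b$-separated.

\paragraph{Cutting the path.}
On each piece of the path, the functions $z_i-z_j$ have $M=L^{O(1)}$ zeros and poles in total. None lies on the closed time interval. By the standard separation bounds for algebraic numbers, they are at distance at least $2^{-L^{O(1)}}$ from it. Locate them approximately, and bisect until each subinterval is shorter than $\alpha/(10M+10)$ times its distance from them. On a subinterval, each $\log(z_i-z_j)$ then varies by at most $\alpha/10$. There are $L^{O(1)}$ scales, and $L^{O(1)}/\alpha$ subintervals at each scale. By Lemma~\ref{lem:basic}(c), we obtain $b^{O(1)}$ rational points $X=Y_0,Y_1,\dots,Y$ on the path, with $d(Y_j,Y_{j+1})\le\alpha$.

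\paragraph{Continuation.}
Suppose that we have a broken geodesic from $X$ to $Y_j$, with at most $N$ links, each of length at most $\alpha$, and of total length at most $d(X,Y_j)+\epsilon$. Append the link to $Y_{j+1}$. The excess of the length over $d(X,Y_{j+1})$ is now at most $\epsilon+2\alpha\le\frac14$. Run $b/\gamma$ rounds of accuracy $\delta$.

As long as the excess is at most $\frac12$, Lemma~\ref{lem:round} applies, because $d(X,Y_{j+1})+1\le\frac12\log K$. The links then have length at most $\lambda\le\alpha$, and all nodes lie within $\frac12\log K$ of $X$. So \SHORT\ computes each midpoint. It also gives the lengths of the links and points on them, and so places the equally spaced nodes with error $O(N2^{-b})\le\delta$. By Lemma~\ref{lem:round}, the excess after $l$ rounds is at most
\[
\tfrac14(1-\gamma)^l+3N^2T\delta/\gamma\le\tfrac14(1-\gamma)^l+\epsilon/2 .
\]
It therefore stays below $\frac12$ and ends below $\epsilon$. In total there are $b^{O(1)}$ calls to \SHORT, each on data of length $b^{O(1)}$.

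\paragraph{Reading off the answer.}
Let $d=d(X,Y)$. Place equally spaced nodes once more on the final chain. Each link now has length at most $(d+2\epsilon)/N$. Adding the computed lengths gives $d$, and hence $k_*=\tanh d$, to within $3\epsilon$.

If the computed value of $k_*$ is at most $2^{-p-1}$, output $0$ for $k_*\phi_*$. Otherwise the first link has length $t\ge d/N-2\epsilon\ge2^{-p-3}/N$. Let $\psi\in A(X)$ be its unit differential. Take $F=H_{\phi_*}$. By \eqref{eq:ker}, the numbers $d(X_{i-1},X_i)-u_F(X_i)+u_F(X_{i-1})$ are nonnegative, and their sum is at most $2\epsilon$. Lemma~\ref{lem:share}, applied at $X$, gives $1-\re\int\mu_\psi\phi_*\le4\epsilon/t$. By Lemma~\ref{lem:stab}(b),
\[
\|\psi-\phi_*\|\le2^{CL^2}(N2^p\epsilon)^{1/2}.
\]
\SHORT\ gives $\tanh t$ and $\tanh(t)\psi$ to within $2^{-b}$, and hence gives $\psi$ to within $CN2^{p-b}$. For large $c_3$, we obtain $k_*\phi_*$ to $p$ bits.

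Let $G$ be the composition of the exact Teichm\"uller maps along the chain. Then $K(G)\le e^{4\epsilon}K_*\le K$. By Lemma~\ref{lem:stab}(c) and (a),
\[
\sup\chi(G,f_*)\le CK(2^{CL^2}K\epsilon)^{1/(CnK)}.
\]
Evaluate $G(\zeta)$ one link at a time with \SHORT. The error made at a link is carried forward by the remaining links, whose composition is normalized and has dilatation at most $K$. By \eqref{eq:holder}, the total error is at most $CN2^{-b/(2K)}$. For large $c_3$ both errors are below $2^{-p-1}$. This proves Theorem~\ref{th:path}.\qed

\subsection{The proof of Theorem~\ref{th:main}}

It remains to find a path along which $K_*$ is polynomially bounded. A \emph{straight tree} on $X$ is an embedded tree whose vertices are the punctures, and whose edges are line segments and one ray to $\infty$.

\begin{lemma}\label{lem:tree}
Let $X$ and $Y$ be $b$-separated. If some homeomorphism $X\to Y$ carries a straight tree to a straight tree, then $K_*\le Cb^{12}$.
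\end{lemma}

\begin{proof}
For an edge $e$, let $\gamma_e$ be the boundary of a thin neighborhood of $e$. Realize the tree and two simple closed curves by hyperbolic geodesics. The complement of the tree is an ideal polygon. A curve $F$ crosses it in $\sum_ei(F,e)=\frac12\sum_ei(F,\gamma_e)$ chords, and two chords cross at most once. Hence
\begin{equation}\label{eq:chords}
i(F,G)\le\Bigl(\sum_ei(F,\gamma_e)\Bigr)\Bigl(\sum_ei(G,\gamma_e)\Bigr).
\end{equation}
By density and continuity, this holds for all measured foliations.

Let $\phi$ be a unit differential on $X$ or on $Y$. By Lemma~\ref{lem:basic}(a), the integral of $|\phi|^{1/2}$ along any line is at most
\[
C+Cn\int_0^{2^{b+2}}\min(x^{-1},2^{b/2}x^{-1/2})\,dx\le Cb^2 .
\]
So $i(F,\gamma_e)\le Cb^2\Ext(F)^{1/2}$, where the extremal length may be taken on either surface. Take $F=H_{\phi_*}$ and $G=H_{-\phi_*}$. Then $i(F,G)=\Ext_X(F)=1$ and $\Ext_Y(G)=1/K_*$. There are fewer than $b$ edges, so \eqref{eq:chords} gives $1\le Cb^6K_*^{-1/2}$.
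\end{proof}

\paragraph{Polygons.}
Use the path $(1-t)z+tw$. It preserves the order of the points on the real line and represents the symmetric isotopy class. Its configurations are $O(L)$-separated. The part of the real line to the right of the leftmost puncture is a straight tree throughout. By Lemma~\ref{lem:tree}, we may take $K_0=CL^{12}$ in Theorem~\ref{th:path}.

\paragraph{Piecewise linear starting maps.}
We use the morph of Floater and Gotsman \cite{FG}. In the triangulation and in its image, write each interior vertex as a convex combination of its neighbors with positive rational weights. Linear programming finds such weights. Interpolate the two sets of weights linearly, and keep the boundary vertices fixed. By \cite{FG}, for each $t\in[0,1]$ the resulting linear system has a unique solution, which is an embedded triangulation. This gives an isotopy from the identity to $h$. Normalize it by similarities, so that it fixes $0$ and $1$.

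By Cramer's rule, the vertices are rational functions of $t$, computable in polynomial time. Their differences have no zeros or poles on $[0,1]$. The extreme values of the moduli of these differences are nonzero algebraic numbers, of polynomial degree and logarithmic height. So the set of all vertices stays $L^{O(1)}$-separated.

Regard all vertices as punctures for the moment. A spanning tree of the triangulation, together with an outward ray from a corner, stays straight during the isotopy. Lemma~\ref{lem:tree} gives $K_*\le L^{O(1)}$ for every initial part of the path. Forgetting the extra punctures cannot increase $K_*$. Theorem~\ref{th:path} now completes the proof of Theorem~\ref{th:main}.\qed

\section{Discussions}\label{sec:open}

Theorem~\ref{th:main} concerns a new algorithm, and says nothing about the running time of the discretization in \cite{GGPT}. We have not tried to reduce its exponent, which is large. Three questions remain open.
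\begin{enumerate}
\item We have not been able to replace $K_0$ by $\log K_0$ in Theorem~\ref{th:path}. The loss comes from the factor $q^N$ in Lemma~\ref{lem:round}. It matters for compressed descriptions of the isotopy class, such as braid words, where $K_*$ can be exponential in the input length.
\item Our polygons are given by prevertices. For a Euclidean polygon with an exponentially long and narrow corridor, the prevertices may need exponentially many bits. We do not prove a bound that is polynomial in the bit length of the Euclidean vertices.
\item Lemmas~\ref{lem:share}, \ref{lem:round} and~\ref{lem:second}, and parts (1) and (2) of Theorem~\ref{th:cont}, hold with the same proofs on hyperbolic surfaces of finite analytic type. An algorithm in higher genus would also need effective coordinates and an analog of \FIT.
\end{enumerate}

\appendix
\section{Appendix: proofs of the auxiliary lemmas}

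\subsection{Proof of Lemma~\ref{lem:basic}}

(a) The mean value inequality gives $|\phi|\le1/(\pi x^2)$. This implies $|\phi|\le2^b/x$ when $x\ge2^{-b-1}$. For smaller $x$, apply the maximum principle to $(\zeta-z_i)\phi$ on $D(z_i,2^{-b-1})$. Near infinity, apply it to $\zeta^3\phi$ on $|\zeta|\ge2^{b+1}$. Cauchy's estimate for $P=\phi\Pi$ on the circle $|\zeta|=2^{b+1}$ bounds the coefficients by $2^{Cb^2}$. Conversely, $\|\zeta^j/\Pi\|\le2^{Cb^2}$ for $j\le n-4$, since at any point at most one factor of $\Pi$ is smaller than $2^{-b-1}$.

(b) First let $|a-a'|\ge2^{-\beta}$, and put $g_t=f^{t\mu_g/\tau}$. The function
\[
t\mapsto\log\frac{g_t(a)-g_t(a')}{a-a'}
\]
is holomorphic in the unit disk \cite{Ahlfors} and vanishes at $0$. For $|t|\le\frac13$ its real part is at most $C\beta$, by \eqref{eq:holder} applied to $g_t^{-1}$. By the Borel--Carath\'eodory inequality, its modulus at $t=\tau$ is at most $C\beta\tau$. Exponentiating proves the claim. If $|a-a'|<2^{-\beta}$, compare both points with a third one at distance $2^{1-\beta}$ from $a$.

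(c) By (b), a geodesic from $X$ of length at most $1/(Cb)$ stays in $U_X$. If $\Lip v\le\theta\le\frac12$, then the maps $\id+tv$, $0\le t\le1$, are bi-Lipschitz with $K\le(1+\theta)/(1-\theta)$. They drag the punctures along a segment in $U_X$. This proves the last claim. Kirszbraun's theorem extends $z_i\mapsto z_i'-z_i$ to such a $v$, with $\theta=\theta(Z)$. Hence $d(X,Z)\le\artanh\theta\le2\theta$.\qed

\subsection{Proof of Lemma~\ref{lem:stab}}

(a) Write $\phi=P/\Pi$ and $P=c\prod_{j=1}^{n-4}(\alpha_j\zeta-\beta_j)$, with $|\alpha_j|^2+|\beta_j|^2=1$. Lemma~\ref{lem:basic}(a) gives $|c|\ge2^{-Cb^2}$. Therefore $|\phi|\,dA\ge2^{-Cb^2}\omega\,d\sigma$, where $\omega=\prod_j\chi(\zeta,\beta_j/\alpha_j)$. By the inequality of arithmetic and geometric means, $\int\omega^{-1/n}d\sigma\le C$. Put $D=|\mu_f-\mu_g|\le2$. H\"older's inequality gives
\[
\xi:=\int D^2d\sigma\le\Bigl(\int D^2\omega\,d\sigma\Bigr)^{\frac1{n+1}}\Bigl(\int D^2\omega^{-1/n}d\sigma\Bigr)^{\frac n{n+1}}\le C\Bigl(2^{Cb^2}\int D^2|\phi|\Bigr)^{\frac1{n+1}} .
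\]
It suffices to prove $\sup\chi(f,g)\le CK\xi^{1/(12K)}$, and we may assume $0<\xi\le1$.

Let $f_t$ be the normalized map with coefficient $(1-t)\mu_f+t\mu_g$. At $a=f_t(\zeta)$, the Ahlfors--Bers variational formula \cite{Ahlfors} reads
\[
\dot a=-\frac1\pi\int\nu_t(w)\frac{a(a-1)}{w(w-1)(w-a)}\,dA(w),\qquad|\nu_t|\le K\,D\circ f_t^{-1}.
\]
After dividing by $1+|a|^2$ and passing to $d\sigma$, the modulus of the kernel is a constant times
\[
\frac{\chi(a,0)\chi(a,1)\chi(a,\infty)}{\chi(w,0)\chi(w,1)\chi(w,\infty)\chi(w,a)}\le C\sum_{x\in\{0,1,\infty,a\}}\frac1{\chi(w,x)} .
\]
The right side is bounded in $L^{3/2}(\sigma)$. So the spherical speed of $a$ is at most $C\|\nu_t\|_{L^3(\sigma)}$. The set $\{D>\xi^{1/4}\}$ has measure at most $\xi^{1/2}$. By \eqref{eq:holder}, its image under $f_t$ has measure at most $C\xi^{1/(4K)}$. Hence $\|\nu_t\|_{L^3(\sigma)}\le CK\xi^{1/(12K)}$. Integrate in $t$.

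(b) Put $\xi=1-\re\int\mu_\psi\phi=\frac12\int|\mu_\phi-\mu_\psi|^2|\phi|$. Call a quantity \emph{small} if it is at most $2^{Cb^2}\sqrt\xi$. Write $\phi=P_1/\Pi$ and $\psi=P_2/\Pi$, with coefficient vectors $x$ and $y$. We have
\[
|\operatorname{Im}(P_1\bar P_2)|\le|P_1P_2|\,|\mu_\phi-\mu_\psi| .
\]
So $P_1\bar P_2-P_2\bar P_1$ is small in $L^2$ of the unit disk. The coefficients of a polynomial of degree at most $2n$ in $\zeta,\bar\zeta$ are at most $2^{Cn}$ times this norm. Hence the matrix $M=xy^*-yx^*$ is small.

Put $t=y^*x/|x|^2$. Then $Mx=|x|^2(tx-y)$ and $x^*Mx=2i|x|^4\operatorname{Im}t$. By Lemma~\ref{lem:basic}(a), $\|\psi-(\re t)\phi\|$ is small. Both differentials have norm $1$, so one of $\|\psi-\phi\|$ and $\|\psi+\phi\|$ is small. In the second case, $2-\xi=\re\int\mu_\psi(\psi+\phi)$ is small. Since $\xi\le\sqrt{2\xi}$, the number $2$ is then small, and so is $\|\psi-\phi\|$.

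(c) Put $k=\|\mu_f\|_\infty$ and $a=\mu_f\phi_*/|\phi_*|$. Since $|a|\le k$,
\[
\Theta(a)\le\frac{1+k^2+2\re a}{1-k^2}\le K(f)-2(k-\re a)\le K(f)-|a-k|^2 .
\]
By \eqref{eq:two}, $K_*\le\int\Theta(a)|\phi_*|$. Thus $\int|a-k|^2|\phi_*|\le K(f)-K_*$. Also $(k-k_*)^2\le\frac12(K(f)-K_*)$. The claim follows from $|\mu_f-\mu_*|^2\le2|a-k|^2+2(k-k_*)^2$.\qed

\subsection{Proof of Lemma~\ref{lem:quad}}

Subdivide as in the proof of Lemma~\ref{lem:fit}, with $\log(1/\rho)$ and $\log R$ polynomially large. By Lemma~\ref{lem:basic}(a), they can be chosen so that the singular squares and the exterior of $[-R,R]^2$ contribute at most $2^{-q-1}$. Polynomially many squares remain. On one with center $a$ and side $s$, the function $G=\sqrt{\phi/\phi(a)}$ is holomorphic and bounded by $2$ on $D(a,100s)$. Its Taylor series therefore converges geometrically on the square. That series is a product of binomial series with rational coefficients. Substitute a truncation of polynomial degree in $\phi=\phi(a)G^2$ and $|\phi|=|\phi(a)|G\bar G$, and integrate the resulting polynomials exactly.\qed

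\end{document}
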